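# Replica Zeros of the ±J Ising Spin Glass on Cayley Trees at Zero and Positive Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zeros of the moment $[Z^n]$ in the complex $n$ plane for the $\pm J$ model with $k$-spin interactions on Cayley trees of coordination number $c$. Their approach to the real axis had been seen numerically, at zero temperature, on a few small trees. We prove that at zero temperature, with a slightly diluted boundary field, the zeros reach the real axis if and only if $k\ge3$ or $c$ is even. We find all the real limit points for $k=2$, for $c=3$, and for $(k,c)=(3,4)$. At positive temperature and $k\ge3$, the zeros reach the real axis below the ordering temperature of the ferromagnet on the same tree and stay away from it above that temperature. One limit point is the edge $n_c$ of the paramagnetic phase. For frozen boundary spins, $n_c$ passes through $1$ exactly at the reconstruction threshold, which marks the dynamical one-step replica symmetry breaking transition.

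## 1. Introduction

The replica method obtains the free energy of a spin glass from

$$g(n)=\lim_{N\to\infty}N^{-1}\log[Z^n],$$

where $[\cdots]$ is the disorder average. It relies on continuation in $n$, so one would like to know where the zeros of $[Z^n]$ pinch the real axis. These are called replica zeros (RZs). In a discrete random energy model they signal one-step replica symmetry breaking (1RSB) [4].

Obuchi, Kabashima and Nishimori [1] derived a recursion for the moment on Cayley trees in the limit $\beta\to\infty$ with $y=\beta n$ fixed. They computed the RZs of small trees for $(k,c)=(2,3),(3,3),(2,4),(3,4)$. In the last three cases the zeros appeared to approach bifurcation points of the recursion. Convergence was left unproved, and for $(3,4)$ the data were inconclusive about one of two candidate points. The later accounts [2,3] also rest on zero-temperature numerics.

Rigorous results on related zeros concern other variables. They include zeros in the field or fugacity on trees [5,6], and zeros for typical random regular graphs in the model parameters [7]. We know of no proof that RZs of a tree reach the real axis, at any temperature.

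Here we give such proofs for general $k$ and $c$. At zero temperature we use normal families, as in [5], together with a global analysis of the real recursion. At positive temperature the recursion acts on measures, and that approach is not available. We show instead that a zero-free disc would carry the decay of the order parameter across a phase boundary. This is in the spirit of results deriving correlation decay from the absence of zeros [8].

Section 2 sets up the recursions. Section 3 gives the results at zero and positive temperature. Section 4 relates the RZs to the dynamical 1RSB transition and lists what remains open. Section 5 is a summary, and the longer calculations are in the appendices.

## 2. Formulation

### 2.1. Equation of the replica zeros

Let $k\ge2$ and $c\ge3$, and put

$$r=k-1,\qquad d=c-1,\qquad B=rd .$$

We use the rooted tree of height $L$, called a branch in [1]. Below each spin of height $j\ge1$ hang $d$ interactions, each joining it to $r$ spins of height $j-1$. The boundary spins have height $0$ and feel fields $H\epsilon_i$, where $0<H\le\infty$. The couplings $J_\mu$ and the $\epsilon_i$ are independent fair signs. Reference [1] takes $H=1$, and $H=\infty$ freezes the boundary.

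Put $\theta=\tanh\beta$ and $m_0=\tanh\beta H$. Up to a nonrandom positive factor, which does not move the zeros, the partition function is

$$Z_L=2^{-N}\sum_S\prod_\mu\Big(1+\theta J_\mu\prod_{i\in\mu}S_i\Big)\prod_{i\in\text{boundary}}(1+m_0\epsilon_iS_i).$$

The RZs are the zeros of the entire function $\Xi_L(n)=[Z_L^n]$. We use two terms for real points.

- A **collision point** is one for which every disc around it contains a zero of $\Xi_L$ for all large $L$.
- A **regular point** is one for which some disc around it contains no zero of any $\Xi_L$.

### 2.2. The Bethe–Peierls recursion

Let $m_{\mu i}$ be the root magnetizations of the $B$ subtrees below a spin. Define

$$u_\mu=\theta J_\mu\prod_{i=1}^r m_{\mu i},\qquad W\pm V=\prod_{\mu=1}^d(1\pm u_\mu).\tag{1}$$

Joining the subtrees multiplies the product of their partition functions by $W$. The new root magnetization is

$$m'=V/W=\tanh\sum_\mu\operatorname{artanh}u_\mu .$$

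We have $(1-\theta)^d\le W\le(1+\theta)^d$, and the average of $W$ over the signs of the $u_\mu$ is $1$.

Let $\pi_j$ be the law of the root magnetization at height $j$ when samples are weighted by $Z_j^n$. It is symmetric. Write $E$ for the average over the $J_\mu$ and over independent $m_{\mu i}\sim\pi_j$. Then $\Xi_0=1$, $\pi_0=(\delta_{m_0}+\delta_{-m_0})/2$, and

$$\Xi_{j+1}=\Xi_j^BD_j,\qquad D_j=E\,W^n,\qquad \pi_{j+1}(f)=\frac{E[W^nf(m')]}{D_j}.\tag{2}$$

For complex $n$, eq. (2) holds with complex measures of total mass one as long as the $\Xi_j$ do not vanish. For real $n$ we define the order parameter and the paramagnetic set by

$$q_j=\pi_j(m^2),\qquad \mathcal P=\{n\in\mathbb R:\ q_j\to0\}.$$

The ferromagnet with aligned boundary fields has magnetizations

$$\bar m_0=m_0,\qquad \bar m_{j+1}=\bar F(\bar m_j),\qquad \bar F(m)=\tanh\big(d\operatorname{artanh}(\theta m^r)\big).$$

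They increase with $\beta$, and $|m|\le\bar m_j$ in every sample. Let $\beta_F$ be the threshold above which $\bar m_j\not\to0$. It is positive, because $\bar F(m)\le d\theta m$. It is finite, because at $\theta=1$ we have $\bar F(m)>m$ for $m$ just below $1$. For $k=2$ it is given by $d\tanh\beta_F=1$.

### 2.3. Zero-temperature limit

At zero temperature we let each boundary field be $0$ with probability $p_0<1$ and a fair sign otherwise. Let $U$ be the least number of violated couplings and fields, and put

$$\Xi_L(y)=[w^U],\qquad w=x^{-2},\qquad x=e^y .$$

For $p_0=0$ this is the moment $[e^{-yE_g}]$ of [1], up to a nonvanishing factor.

An interaction sends a bias $\pm1$ if all its $r$ cavity fields are nonzero, and no bias otherwise. A spin receiving $i_+$ positive and $i_-$ negative biases has field $i_+-i_-$ and adds $\min(i_+,i_-)$ to $U$. Let $s_j$ be the weighted probability of a nonzero field, so that $s_0=1-p_0$. With $v=s^r$, the recursion of [1] reads

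$$\Xi_{j+1}=\Xi_j^BD(s_j^r),\qquad s_{j+1}=F(s_j),\qquad F(s)=1-\frac{D^{=}(v)}{D(v)},\tag{3}$$

$$D(v)=\sum_{i_+,i_-}\frac{d!\,(v/2)^{i_++i_-}(1-v)^{d-i_+-i_-}}{i_+!\,i_-!\,(d-i_+-i_-)!}\,w^{\min(i_+,i_-)} .$$

Here $D^=$ collects the terms with $i_+=i_-$.

Let $a_j(\tau)$ be the coefficient of $z^j$ in $(1+\tau(z+z^{-1}))^d$. Grouping the terms by $|i_+-i_-|$ gives

$$\frac{F}{1-F}=2\sum_{j\ge1}x^j\frac{a_j(\tau)}{a_0(\tau)},\qquad \tau=\frac tx,\qquad t=\frac{v}{2(1-v)}.\tag{4}$$

### 2.4. Remarks

For even $c$ and $p_0=0$, all cavity fields are odd. Then $s_j\equiv1$ and the zeros do not move with $L$, so some dilution is necessary in this case.

For $(k,c)=(2,3)$ and $p_0=0$, the variable $U$ is the parsimony score of a random two-colouring of the $M$ leaves. Its distribution was found by Steel [9], whose formula gives

$$\Xi_L\propto f_M+f_{M-1},\qquad f_M=\sum_j\binom{M-j}{j}(2w)^j .$$

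These Fibonacci polynomials have interlacing negative zeros. This accounts for the line $\operatorname{Im}y=\pi/2$ observed in [1], and we do not count it as new.

## 3. Results

### 3.1. Collision points at zero temperature

**Theorem 1.**

**(a)** If $k=2$ and $c$ is odd, every real $y$ is regular.

**(b)** If $k=2$, $c$ is even and $p_0>0$, there is exactly one collision point. It is determined by

$$\sum_{l=0}^{(d-1)/2}\binom{d}{\frac{d+1}2+l}e^{2ly}=d\binom{d-1}{\frac{d-1}2}.\tag{5}$$

**(c)** If $k\ge3$, there is $p^*(k,c)>0$ such that a collision point exists for $0<p_0<p^*$. For odd $c$ this also holds at $p_0=0$.

**(d)** If $k\ge3$, $c=3$ and $p_0=0$, there is exactly one collision point, $y=-\frac12\log w_c$, where

$$w_c=\max_{0<s<1}\omega(s),\qquad \omega(s)=1-\frac3s+\frac4{s^{r+1}}-\frac2{s^{2r}} .$$

**(e)** If $(k,c)=(3,4)$ and $0<p_0\le1/3$, there are exactly two collision points, $y=\log3$ and $y=-\frac12\log w_c$, where

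$$w_c=\max_{z>1}\tilde\omega(z),\qquad \tilde\omega(z)=\frac{1+6(z^2-1)+4(2-z)(z^2-1)^2}{3(1+2z)} .$$

In (b), (d) and (e), every other real $y$ is regular. All statements also hold for the full tree, whose root has $c$ interactions.

For $c=4$, eq. (5) gives $y=\log\sqrt3$. The maxima in (d) with $k=3$ and in (e) are the bifurcations at $y\approx0.855$ and $y\approx-0.151$ tabulated in [1]. The second is the point that the numerical data could not confirm.

The proof reduces the complex problem to the real recursion.

**Lemma 1.** Let $y_0$ be real.

(i) If $s_j(y_0)$ converges to a fixed point with $|F'|<1$, then $y_0$ is regular.

(ii) Let $B\ge3$ and $\sigma\in\{0,1\}$. Suppose that every neighbourhood of $y_0$ contains a real interval on which $s_j\to\sigma$, and a real interval on which $\sigma$ is not a limit point of $(s_j)$. Then $y_0$ is a collision point.

*Proof.* (i) For real $y$, $D$ is positive on $[0,1]$. Take a small closed complex disc around the fixed point, on which $D(s^r)\ne0$ and which $F$ maps into its interior. The orbit enters the interior after finitely many steps. These properties persist for complex $y$ near $y_0$, so no factor in (3) vanishes.

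(ii) At $w=0$ we have $D(v)=2(1-v/2)^d-(1-v)^d$, which has $d$ simple nonzero roots. Hence $D(s^r)$ has $B$ distinct roots in $s$ for all but finitely many $w$.

Suppose that $\Xi_{L+1}$ has no zero in a disc around $y_0$ for infinitely many $L$. Remove the finitely many exceptional parameters from the disc, leaving a connected domain $\Omega$. The function $\Xi_{L+1}$ is a homogeneous form of degree $B$ in the entire functions $s_L\Xi_L$ and $\Xi_L$. Since it does not vanish, the meromorphic function $s_L$ omits the roots of $D(s^r)$ on $\Omega$.

Locally these roots give at least three disjoint holomorphic graphs. By Montel's theorem, applied to cross-ratios, a subsequence of $s_L$ converges on $\Omega$. Its limit equals $\sigma$ on the first interval, and hence everywhere. This contradicts the behaviour on the second interval.

For the full tree, the last step of (3) has $c$ in place of $d$, and both arguments are unchanged. ∎

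Parts (a) and (b) are proved in Appendix A.

*Proof of (c).* For $l\ge1$, the term $(i_+,i_-)=(i+l,i)$ of $D$ is at most $\binom dl t^l$ times the term $(i,i)$. Thus

$$F/(1-F)\le2\big((1+t)^d-1\big)\quad\text{for every real }y.$$

Since $r\ge2$, there is $\delta>0$ with $F(s)\le s/2$ on $[0,\delta]$ for every real $y$. So the set $\mathcal P_0=\{y:s_j\to0\}$ is open, and $s_j>\delta$ for all $j$ outside it.

Let $y\to-\infty$. For even $d$, $F\to0$ on $(0,1]$. For odd $d$,

$$\frac{F}{1-F}\to\frac{2}{d+1}\,\frac v{1-v}$$

locally uniformly on $(0,1)$, and the iterates of the limiting map tend to $0$. Hence $\mathcal P_0$ contains all sufficiently negative $y$.

At $w=0$ we have $1-F(s)=O((1-s)^d)$ with $d\ge2$. So a short interval $[1-p^*,1]$ is invariant for all sufficiently large $y$. Therefore $\sup\mathcal P_0$ is finite, and Lemma 1(ii) applies there with $\sigma=0$. ∎

*Proof of (d).* Here

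$$F(s)=\frac{v(4-3v)}{2-(1-w)v^2},\qquad F(s)-s=\frac{s^{2r+1}(\omega(s)-w)}{2-(1-w)s^{2r}} .$$

The derivative $\omega'$ has the sign of $3s^{2r-1}-4(r+1)s^{r-1}+4r$. This polynomial is positive at $0$ and at infinity, and negative at $1$. By Descartes' rule it has exactly one root in $(0,1)$, and the root is simple. So $\omega$ rises from $-\infty$ to $w_c$ and then falls to $\omega(1)=0$.

The first iterate is $s_1=1/(1+w)$. For $0<s<1$,

$$\omega(s)-(s^{-1}-1)=2(1-s^{-r})(1+s^{-r}-2s^{-1})<0 .$$

Hence $F(s_1)<s_1$, and all fixed points lie below $s_1$. Moreover $dF/dv$ has the sign of $(1-v)(2-v)-wv^2$. This is positive for $s\le s_1$, because there $wv^2\le s(1-s)<1-v$. The orbit therefore decreases to the largest fixed point.

For $w>w_c$ this point is $0$, where $F'=0$. For $w<w_c$ it is positive and has $\omega'<0$, so that $0<F'<1$. Lemma 1 gives the claim. ∎

*Proof of (e).* For $d=3$,

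$$a_0=1+6\tau^2,\qquad a_1=3\tau+3\tau^3,\qquad a_2=3\tau^2,\qquad a_3=\tau^3 .$$

Each $a_j/a_0$ with $j\ge1$ has positive derivative. For $j=1$ the derivative has the sign of $1-3\tau^2+6\tau^4$. So $F$ is increasing, and (4) becomes

$$\frac F{1-F}=\frac{2\,(3t+3t^2+(1+3w)t^3)}{1+6wt^2} .$$

Put $z=1/s$, so that $1/t=2(z^2-1)$ and $s/(1-s)=2t(1+z)$. Then $F(s)-s$ is a positive multiple of $\tilde\omega(z)-w$.

The derivative $\tilde\omega'$ has the sign of

$$-16z^5+14z^4+32z^3+2z^2-10z-5 .$$

This polynomial is negative at $0$ and at infinity, and positive at $1$ and $3/2$. By Descartes' rule, $\tilde\omega$ increases from $\tilde\omega(1)=1/9$ to its only maximum, at some $z>3/2$, and then decreases to $-\infty$. Since $2/3\le s_0<1$, there are three regimes.

- For $w>w_c$, the orbit tends to $0$, where $F'=0$.
- For $1/9<w<w_c$, it tends to the larger fixed point in $(0,1)$, where $0<F'<1$.
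- For $w<1/9$, it tends to $1$, where $F'=12w/(1+3w)<1$.

Lemma 1 gives the claim, with $\sigma=0$ at $w=w_c$ and $\sigma=1$ at $w=1/9$. ∎

### 3.2. Collision points at positive temperature

**Theorem 2.** Let $0<\beta<\infty$. Assume that $k\ge3$, or that $k=2$ and $d\theta^2<1$.

**(a)** If $\beta<\beta_F$, every real $n$ is regular.

**(b)** Every boundary point of $\mathcal P$ is a collision point.

**(c)** The set $\mathcal P$ contains all sufficiently negative $n$. If $\beta>\beta_F$, it is bounded above, so $n_c=\sup\mathcal P$ is a collision point.

For $k\ge3$ this decides whether the RZs reach the real axis at every temperature except $1/\beta_F$. Parts (a) and (c) are proved in Appendices B and C. Part (b) needs two estimates on the real axis. Constants below never depend on $j$ or $L$.

**Lemma 2.** Under the assumptions of Theorem 2, there is $\lambda<1$, independent of $n$, with the following property. For every compact real interval of $n$ there are $\delta,C>0$ such that:

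(i) $q_j\le\delta$ implies $q_{j+1}\le\lambda q_j$;

(ii) $\log D_j=n(n-1)\chi_j$, where $\chi_j$ is continuous in $n$ and $C^{-1}q_j^{2r}\le\chi_j\le Cq_j^{2r}$.

The constants are locally uniform in $\beta$.

*Proof.* Since $EW=1$, Taylor's formula gives

$$D_j-1=n(n-1)\,E\Big[(W-1)^2\int_0^1(1-t)\big(1+t(W-1)\big)^{n-2}dt\Big].$$

The integral and the ratio $\log D_j/(D_j-1)$ lie between positive constants. Also

$$E(W-1)^2=\sum_{i\ge1}\binom d{2i}(Eu^2)^{2i},\qquad Eu^2=\theta^2q_j^r .$$

This proves (ii).

Next, average $W^nm'^2$ over the signs of the $u_\mu$. The result is smooth on $[-\theta,\theta]^d$, is even in each variable, and equals $u_\mu^2$ on the $\mu$th axis. It therefore equals $\sum_\mu u_\mu^2+O(\sum_{\mu<\mu'}u_\mu^2u_{\mu'}^2)$. Hence

$$q_{j+1}=d\theta^2q_j^r+O(q_j^{2r}),$$

which proves (i). ∎

It follows that $\mathcal P$ is open, and that $q_j=O(\lambda^j)$ uniformly on its compact subsets. For $n\notin\mathcal P$ we have $q_j>\delta$ for all $j$.

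*Proof of Theorem 2(b).* Suppose that $\Xi_L$ has no zero in a disc around a boundary point of $\mathcal P$, for all $L$ in an infinite set $\mathcal L$. The disc contains an endpoint $n_*\notin\mathcal P$ of a component of $\mathcal P$. We take it to be a right endpoint; the other case is the same.

For $L\in\mathcal L$, choose the holomorphic branch of $\log\Xi_L$ that is real on the real axis. Since $|\log Z_L|\le CB^L$, we have $\operatorname{Re}\log\Xi_L\le CB^L$ in the disc and $|\log\Xi_L(n_*)|\le CB^L$. The Borel–Carathéodory inequality gives $|\log\Xi_L|\le CB^L$ on a smaller disc around $n_*$.

Because $\Xi_L(0)=\Xi_L(1)=1$, the function $G_L=\log\Xi_L/(n(n-1))$ is holomorphic. By the maximum principle it is $O(B^L)$ on a fixed disc $\Omega$ centred at $n_*$.

Let $L'$ be the successor of $L$ in $\mathcal L$, and put

$$\Psi_L=B^{L-L'}G_{L'}-G_L .$$

Then $|\Psi_L|\le CB^L$ on $\Omega$. On the real axis, eq. (2) gives

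$$\Psi_L=\sum_{j=L}^{L'-1}B^{L-1-j}\chi_j .$$

Every term is nonnegative, so Lemma 2 yields

$$\inf_{L\in\mathcal L}\Psi_L(n_*)>0,\qquad \Psi_L=O(\lambda^L)\ \text{ on compact subsets of }\mathcal P.\tag{6}$$

Choose $n_1<n_*$ such that $[n_1,n_*)\subset\mathcal P$ and the radius of $\Omega$ exceeds $2(n_*-n_1)$. For $n_1<n_2<n_*$, the map

$$n(z)=\frac{n_1+n_2}2+\frac{n_2-n_1}4\,(z+z^{-1})$$

sends the unit circle to $[n_1,n_2]$ and the annulus $1\le|z|\le2$ into $\Omega$. We have $n_*=n(2^\gamma)$, where $\gamma\to0$ as $n_2\uparrow n_*$. Hadamard's three-circles theorem gives

$$\Psi_L(n_*)\le C(n_2)\,\big(\lambda^{1-\gamma}B^\gamma\big)^L .$$

Since $\lambda$ does not depend on $n_2$, we can fix $n_2$ so that $\lambda^{1-\gamma}B^\gamma<1$. This contradicts (6). ∎

## 4. Discussion

### 4.1. Link to the dynamical 1RSB transition

In [1] the collision points were compared with the static 1RSB point and the de Almeida–Thouless point, and matched neither. At positive temperature there is a third transition to compare with.

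Take $H=\infty$ and $n=1$. Under the weight $Z$, the disorder consists of noisy parity checks on a uniformly random hidden configuration whose boundary is revealed. The magnetization $m$ is the conditional mean of the hidden root spin. Thus

$$\beta_R=\sup\{\beta:\ 1\in\mathcal P\}$$

is the reconstruction threshold of the tree. Mézard and Montanari identified reconstruction thresholds with the dynamical 1RSB transition of the corresponding random graph [10]; see [11] for multi-spin interactions.

**Theorem 3.** Let $k\ge3$ and $H=\infty$. Then $0<\beta_R<\infty$, and $n_c=\sup\mathcal P\in(-\infty,\infty]$ satisfies

$$n_c>1\ \text{ for }\beta<\beta_R,\qquad n_c=1\ \text{ for }\beta=\beta_R,\qquad n_c<1\ \text{ for }\beta>\beta_R .$$

In particular, $n=1$ is a collision point at $\beta=\beta_R$.

So the RZs of a tree do register one form of replica symmetry breaking. The collision point $n_c$ drops below $1$ exactly at the dynamical transition.

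The proof compares general $n$ with $n=1$. For symmetric laws, write $\pi\preceq\pi'$ if $\pi(f_\alpha)\le\pi'(f_\alpha)$ for all $0\le\alpha<1$, where

$$f_\alpha(m)=\frac{m^2}{1-\alpha^2m^2}.$$

This is a $\chi^2$ form of the less-noisy order of channels. That order has been applied to reconstruction in [12], and part (i) below is of the kind used there. Let $R_{n,\theta}$ be the map $\pi_j\mapsto\pi_{j+1}$ of eq. (2).

**Lemma 3.**

(i) $R_{1,\theta}$ preserves $\preceq$.

Moreover, let $\pi\ne\delta_0$ and $0\le\alpha\le1$. Then:

(ii) $R_{1,\theta}\pi(f_\alpha)$ is strictly increasing in $\theta$;

(iii) for $n\ge0$ and $n\ne1$, the difference $R_{n,\theta}\pi(f_\alpha)-R_{1,\theta}\pi(f_\alpha)$ is nonzero and has the sign of $n-1$.

*Proof.* We have $R_{1,\theta}\pi(f_\alpha)=E[Wf_\alpha(m')]$ and

$$Wf_\alpha(m')=\frac12\sum_\pm\frac{V^2}{W\pm\alpha V}.$$

Let $\zeta$ be one of the $m_{\mu i}$, or one of the $u_\mu$, and fix the other variables. Each summand is a positive multiple of $(v_0+v_1\zeta)^2/(1+b\zeta)$. Here $|b|\le1$, and $|b|<1$ if $\zeta=m_{\mu i}$. The even part of this expression is

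$$v_0^2+(v_1-bv_0)^2f_{|b|}(\zeta).\tag{7}$$

Replacing the laws of the $m_{\mu i}$ one at a time proves (i).

For $\zeta=u_\mu$ we have $v_1\ne bv_0$, because $m'/(1\pm\alpha m')$ is strictly increasing in $u_\mu$. So the sign average of $Wf_\alpha(m')$ is strictly increasing in each $|u_\mu|$. This proves (ii).

For (iii), let $E_1$ be the average weighted by $W$. The difference in question is

$$\operatorname{Cov}_1\big(f_\alpha(m'),W^{n-1}\big)\big/E\,W^n .$$

Under $E_1$ the magnitudes $|u_\mu|$ are still independent, because the sign average of $W$ is $1$. We split the covariance by conditioning on them.

Given the magnitudes,

$$W=(1-m'^2)^{-1/2}\prod_\mu(1-u_\mu^2)^{1/2}$$

is strictly increasing in $|m'|$, and so is $f_\alpha(m')$. The conditional covariance therefore has the sign of $n-1$. It is nonzero whenever all the magnitudes are nonzero.

The conditional means are the sign averages of $Wf_\alpha(m')$ and of $W^n$. The first increases in each magnitude, by (7). Since $W$ is affine in each $u_\mu$, the second is nondecreasing for $n>1$ and nonincreasing for $0\le n<1$. By Harris' inequality, the covariance of the conditional means is zero or has the sign of $n-1$. ∎

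*Proof of Theorem 3.* Clearly $\beta_R\ge\beta_F>0$. At $n=1$, the quantity $h_j=\pi_j(\sqrt{1-m^2})$ satisfies $h_0=0$ and

$$h_{j+1}=\big(E\sqrt{1-u^2}\big)^d\le\big(\sqrt{1-\theta^2}+rh_j\big)^d .$$

It stays small when $\theta$ is near $1$, so $\beta_R<\infty$.

By Lemma 3(i) and (ii), the set $\{\beta:1\in\mathcal P\}$ is an interval, and by Lemma 2 it is open. It therefore equals $(0,\beta_R)$. For $\beta<\beta_R$, openness of $\mathcal P$ gives $n_c>1$.

For $\beta\ge\beta_R$ and $n>1$, Lemma 3(i) and (iii) show by induction that $\pi_j$ dominates its counterpart at $n=1$. Hence $\mathcal P\cap[1,\infty)$ is empty.

Let $\mathcal K_\delta$ be the weakly compact set of symmetric laws on $[-1,1]$ with $\pi(m^2)\ge\delta$. The quantity $R_{n,\theta}\pi(f_\alpha)$ is jointly continuous in all its arguments. So the strict inequalities of Lemma 3 are uniform on $\mathcal K_\delta\times[0,1]$.

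*The case $\beta=\beta_R$.* Suppose that some $n\in[0,1)$ is not in $\mathcal P$. Then all $\pi_j$ lie in one $\mathcal K_\delta$. By (iii) and compactness, there is $\theta'<\theta$ such that $R_{n,\theta}\pi\preceq R_{1,\theta'}\pi$ on $\mathcal K_\delta$. By (i),

$$\pi_j\preceq R_{1,\theta'}^{\,j}\pi_0 .$$

The second moment of the right side tends to zero, which is a contradiction. Thus $[0,1)\subset\mathcal P$ and $n_c=1$.

*The case $\beta>\beta_R$.* Choose $\theta'$ with $\tanh\beta_R<\theta'<\theta$. The laws $R^{\,j}_{1,\theta'}\pi_0$ lie in one $\mathcal K_\delta$. By (ii) and compactness, $R_{n,\theta}\pi\succeq R_{1,\theta'}\pi$ on $\mathcal K_\delta$ for all $n$ near $1$. Induction gives $\pi_j\succeq R^{\,j}_{1,\theta'}\pi_0$, and hence $\pi_j\in\mathcal K_\delta$. These $n$ are not in $\mathcal P$, so $n_c<1$.

The last assertion follows from Theorem 2(b). ∎

### 4.2. What remains open

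At positive temperature with $\beta>\beta_F$, we do not exclude real limit points other than the boundary points of $\mathcal P$. Nor do we show that $\mathcal P$ is a half-line.

We have not decided whether collision points exist at $\beta=\beta_F$, or for $k=2$ with $d\theta^2\ge1$ and $\beta<\infty$. Theorems 2 and 3 are proved for the rooted tree only.

Finally, our statements concern zeros. They do not determine what singularity, if any, the real function $g$ has at a collision point.

## 5. Summary

We have proved that the approach of the RZs to the real axis seen in [1] persists as $L\to\infty$, and that the proposed bifurcation points are the only real limits in those four examples. With a slightly diluted boundary, the zero-temperature RZs reach the real axis exactly when $k\ge3$ or $c$ is even.

For $k\ge3$ the effect extends to positive temperatures, with the ferromagnetic ordering temperature as its threshold. With frozen boundary spins, the collision point at the edge of the paramagnetic phase crosses $n=1$ at the reconstruction threshold.

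## Appendix A. The two-body recursion at zero temperature

We prove Theorem 1(a) and (b). For $r=1$, eq. (4) becomes

$$\tau\mapsto\Phi(\tau)=\sum_{j\ge1}x^{j-1}\frac{a_j}{a_0}.$$

We show that any fixed point in $(0,\infty)$ has $-1<\Phi'<1$. We then show that such a point is unique and attracts every orbit in $(0,\infty)$.

Put $e=d-1$, and let $b_j$ be the coefficient of $z^j$ in $(1+\tau(z+z^{-1}))^e$. Thus $b_{-j}=b_j$ and, for $j\ge0$,

$$b_j=\sum_i\frac{e!\;\tau^{2i+j}}{i!\,(i+j)!\,(e-2i-j)!}.$$

Comparison of coefficients gives $b_{j+2}\le b_j$ for $j\ge0$, and

$$a_j=b_j+\tau(b_{j-1}+b_{j+1}),\qquad \tau a_j'=d(a_j-b_j),\qquad (d+1)\tau b_2=e\tau b_0-b_1,\tag{A.1}$$

$$(1-4\tau^2)b_0'=2d\,b_1-4e\tau b_0,\qquad \tau(1-4\tau^2)b_1'=2e\tau b_0-(1+4e\tau^2)b_1.\tag{A.2}$$

**Step 1: $(\tau\Phi)'>0$.** Divide the coefficient of $\tau^{2i}$ in $a_{2l}$ by that in $a_0$. The result is

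$$\gamma_{il}=\frac{i!^2}{(i+l)!\,(i-l)!},$$

taken as zero for $i<l$. For $\tau a_{2l+1}$ the corresponding ratio is $\gamma_{il}(i-l)/(d-2i+1)$, with one extra top term when $d$ is odd. Both ratios are nondecreasing in $i$.

A quotient of polynomials with nonnegative coefficients and nondecreasing coefficient ratios has nonnegative derivative for $\tau>0$. The derivative is positive unless the quotient is constant. Hence $(\tau\Phi)'>0$, which gives $\Phi'>-1$ at every fixed point.

**Step 2: an auxiliary function.** Let $\Delta=eb_0/b_1-2\tau$. Equation (A.2) gives

$$\tau(4\tau^2-1)\Delta'=2\tau\Delta^2+(8\tau^2-1)\Delta-2de\,\tau .$$

Differentiating at a point where $\Delta'=0$, we find

$$\tau(4\tau^2-1)\Delta''=(8\tau+\tau^{-1})\Delta .$$

So $\Delta$ has no positive local maximum on $(1/2,\infty)$.

The leading coefficients show that, as $\tau\to\infty$, $\Delta\to0$ for even $e$ and $\Delta\to-\infty$ for odd $e$. At $\tau=1/2$ we have $b_j=2^{-e}\binom{2e}{e+j}$, and so $\Delta=e$. Consequently

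$$\max(\Delta,0)\ \text{ is nonincreasing and at most } d-1\text{ on }[1/2,\infty).\tag{A.3}$$

**Step 3: $\Phi'<1$ at every fixed point.** Define

$$Q=a_0(\Phi-\tau),\qquad S=\sum_{j\ge1}x^{j-1}b_j,\qquad A=1+\tau(x+x^{-1}),\qquad \kappa=\frac{2\tau x+1}{x+\tau(x^2+1)} .$$

Equation (A.1) yields

$$Q=A(S-\tau\kappa b_1),\qquad (Q/A^d)'=b_1(\Delta-d\kappa)/A^d.\tag{A.4}$$

Since $S\ge b_1$, we have $Q\ge b_1(1+\tau x-2\tau^2)>0$ on $(0,1/2]$. It therefore suffices to show that $\Delta<d\kappa$ at every zero of $Q$ in $(1/2,\infty)$.

*The case $x\ge1$.* Here $\kappa$ is positive and nondecreasing in $\tau$. Between $1/2$ and the zero, $Q/A^d$ must decrease somewhere, and there $\Delta<d\kappa$. By (A.3), this inequality persists for all larger $\tau$.

*The case $x<1$.* Put $\xi=b_2/b_1$. At a zero of $Q$, the inequalities $b_{j+2}\le b_j$ give

$$\tau\kappa=\frac S{b_1}\le\frac{1+x\xi}{1-x^2}=\frac1{1-x}+\frac{x(\xi-1)}{1-x^2}.$$

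On the other hand, the definition of $\kappa$ gives the identity

$$\tau\kappa-\frac1{1-x}=\frac{x(2\tau+1)}{(1-x)^2}\,(1-\kappa).$$

Together these imply

$$1-\kappa\le\frac{1-x}{1+x}\cdot\frac{\xi-1}{2\tau+1}.$$

By (A.1) and (A.3), $(d+1)\xi=\Delta+2\tau-\tau^{-1}<d+1+2\tau$. Hence $1-\kappa<1/(d+1)$, and $d\kappa>d-1\ge\Delta$.

**Step 4: convergence.** The function $Q$ is positive near $0$ and has negative derivative at each positive zero. So $\Phi$ has at most one fixed point $\tau_*\in(0,\infty)$.

Suppose that $\tau_*$ exists. By Step 1, $\Phi(\tau)$ lies strictly between $\tau$ and $\tau_*^2/\tau$ for $\tau\neq\tau_*$. Thus $|\log(\tau/\tau_*)|$ strictly decreases along orbits, and every orbit in $(0,\infty)$ converges to $\tau_*$.

If $c$ is odd, then $d$ is even and $\Phi(\infty)$ is finite and positive. So $\tau_*$ exists for every $x$, and it also attracts the orbit starting at $\tau=\infty$, which corresponds to $p_0=0$. Lemma 1(i) gives part (a).

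If $c$ is even, then $\Phi(\tau)/\tau\to\Lambda(y)$ as $\tau\to\infty$, where $\Lambda$ is the left side of (5) divided by the right side. It increases strictly from $2/(d+1)$ to infinity. For $\Lambda<1$, the fixed point $\tau_*$ exists, and $s_j$ tends to an attracting fixed point below $1$. For $\Lambda>1$, there is no fixed point in $(0,\infty)$, and $s_j\to1$, where $F'=1/\Lambda<1$. Lemma 1 gives part (b). ∎

## Appendix B. Absence of zeros for $\beta<\beta_F$

We prove Theorem 2(a). Here $\bar m_j\to0$, and either $r\ge2$ or $d\theta<1$. Fix a real $n_0$.

For power series in the $B$ variables $m_{\mu i}$, use the submultiplicative norm $\|G\|=\sum_{\mathbf p}|G_{\mathbf p}|\rho^{|\mathbf p|}$. For every choice of couplings, and uniformly in $|n-n_0|\le1$,

$$\|V\|=d\theta\rho^r(1+O(\rho^2)),\qquad \|W-1\|=O(\rho^2),\qquad \|W^n-1\|=O(\rho^2).$$

We can therefore fix $\rho$ and $\lambda,\eta<1$ such that

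$$\|m'\|\le\lambda\rho,\qquad \|W^n-1\|\le\eta,\qquad \lambda\,\frac{1+\eta}{1-\eta}\le1 .$$

Choose $j_0$ with $\bar m_j\le\rho/2$ for all $j\ge j_0$. For $n$ in a small disc around $n_0$, none of $\Xi_0,\dots,\Xi_{j_0}$ vanishes, and $\pi_{j_0}$ has total variation at most $2$. So at $j=j_0$,

$$|\pi_j(m^p)|\le\rho^p\quad\text{for all }p\ge0.\tag{B.1}$$

If (B.1) holds at some $j\ge j_0$, then $|EG|\le\max_J\|G\|$. In particular $|D_j-1|\le\eta$, so $\Xi_{j+1}\ne0$. For $p\ge1$,

$$|\pi_{j+1}(m^p)|\le\frac{1+\eta}{1-\eta}(\lambda\rho)^p\le\rho^p .$$

By induction, no $\Xi_L$ vanishes in the disc. ∎

## Appendix C. Large positive and negative replica numbers

We prove Theorem 2(c).

**Large positive $n$.** Take $\beta_F<\beta'<\beta$. At $\beta'$ the sequence $\bar m_j$ is monotone and has a positive infimum $m_*$, with $\bar F(m_*)\ge m_*$. At $\beta$ we therefore have $m_*\le m_0$ and $\bar F(m_*)>m_*$.

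We show by induction that $\pi_j(|m|\ge m_*)\ge1/2$ for all $j$ when $n$ is large. Put

$$u_*=\theta m_*^r,\qquad u_\mu^+=\max(|u_\mu|,u_*) .$$

Since $W=1+\sum_{\mu<\mu'}u_\mu u_{\mu'}+\cdots$ has nonnegative coefficients, $W(u)\le W(u^+)$. Equality forces $u=\pm u^+$, and then $|m'|\ge\bar F(m_*)>m_*$. By compactness there is $\eta>0$, independent of $n$ and $j$, such that

$$W(u)\le e^{-\eta}W(u^+)\quad\text{whenever }|m'|\le m_* .$$

By the induction hypothesis, $|u_\mu|\ge u_*$ with probability at least $2^{-r}$. So for every nondecreasing $\varphi\ge0$,

$$E\varphi(u_\mu^+)\le(1+2^r)\,E\varphi(|u_\mu|).$$

Apply this in each coordinate. All signs are positive with probability $2^{-d}$, so $E\,W(u^+)^n\le2^d(1+2^r)^dD_j$. Hence

$$\pi_{j+1}(|m|<m_*)\le2^d(1+2^r)^de^{-\eta n},$$

which is at most $1/2$ for large $n$. Such $n$ are not in $\mathcal P$.

**Large negative $n$.** Let $n=-\nu$ with $\nu>0$, and put $\ell(m)=-\frac12\log(1-m^2)$. Equation (1) gives $\log W=\ell(m')-\sum_\mu\ell(u_\mu)$. For $j\ge1$ define

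$$X_j=\pi_j(e^{\nu\ell}),\qquad Y_j=E\,e^{\nu\ell(u)},\qquad \xi_j=\nu^{-1}\log X_j .$$

Then $X_{j+1}=Y_j^d/D_j$. Jensen's inequality gives $D_j\ge1$ and $q_j\le2\xi_j$, so it suffices to show that $\xi_j\to0$.

Since $\ell(tm)\le t^2\ell(m)$ for $|t|\le1$, Jensen's inequality also gives $Y_j\le X_j^{\theta^2}$. Thus $\xi_{j+1}\le d\theta^2\xi_j$, which settles the case $k=2$.

For $r\ge2$, condition on one factor $m$ of $u$ and use $m^2\le2\ell(m)$. If $\xi_j\le1/2$, then

$$Y_j\le\pi_j\big(e^{\nu\xi_jm^2}\big)\le\pi_j\big(e^{2\nu\xi_j\ell}\big)\le X_j^{2\xi_j},$$

and so $\xi_{j+1}\le2d\,\xi_j^2$. It remains to bring $\xi_j$ below $1/(2d)$.

Split $[0,\theta]$ into $K=\lceil\sqrt\nu\,\rceil$ equal intervals. One of them, $I$, satisfies

$$E\big[e^{\nu\ell(u)};\,u\in I\big]\ge\frac{Y_j}{2K}.$$

Restrict the average defining $D_j$ to the event that $(-1)^\mu u_\mu\in I$ for all $\mu\le2\lfloor d/2\rfloor$. On this event the terms $\operatorname{artanh}u_\mu$ cancel in pairs up to $O(1/K)$. The function $\ell(\tanh h)=\log\cosh h$ is 1-Lipschitz. So $\ell(m')\le C/K$ for even $d$, and $\ell(m')\le\ell(u_d)+C/K$ for odd $d$. Therefore

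$$D_j\ge\Big(\frac{Y_j}{2K}\Big)^{2\lfloor d/2\rfloor}e^{-C\nu/K}.$$

Since $Y_j\ge1$, this gives $X_{j+1}\le Y_j(2K)^de^{C\nu/K}$. Hence

$$\xi_{j+1}\le\theta^2\xi_j+O(\nu^{-1/2})$$

uniformly in $j$. For large $\nu$ we obtain $\limsup_j\xi_j<1/(2d)$, and then $\xi_j\to0$. ∎

## References

[1] T. Obuchi, Y. Kabashima and H. Nishimori, J. Phys. A **42** (2009) 075004; arXiv:0809.2635.

[2] T. Obuchi, Y. Kabashima, H. Nishimori and M. Ohzeki, *Zero-temperature complex replica zeros of the ±J Ising spin glass on mean-field systems and beyond*, arXiv:1004.3118.

[3] T. Obuchi, *Role of the finite replica analysis in the mean-field theory of spin glasses*, arXiv:1508.05225, chapter 4.

[4] K. Ogure and Y. Kabashima, J. Stat. Mech. (2009) P05011; arXiv:0812.4655.

[5] H. Peters and G. Regts, *On a conjecture of Sokal concerning roots of the independence polynomial*, Michigan Math. J. **68** (2019) 33.

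[6] I. Chio, C. He, A. L. Ji and R. K. W. Roeder, *Limiting measure of Lee–Yang zeros for the Cayley tree*, arXiv:1806.00403.

[7] F. Bencs, B. Huang, D. Z. Lee, K. Liu and G. Regts, arXiv:2610.40598; Z. Chen, C. Wang and X. Zhang, arXiv:2610.40510.

[8] G. Regts, *Absence of zeros implies strong spatial mixing*, Probab. Theory Relat. Fields **186** (2023) 621.

[9] M. A. Steel, *Distributions on bicoloured binary trees arising from the principle of parsimony*, Discrete Appl. Math. **41** (1993) 245.

[10] M. Mézard and A. Montanari, *Reconstruction on trees and spin glass transition*, J. Stat. Phys. **124** (2006) 1317.

[11] A. Montanari and G. Semerjian, *On the dynamics of the glass transition on Bethe lattices*, J. Stat. Phys. **124** (2006) 103.

[12] Y. Gu, H. Roozbehani and Y. Polyanskiy, *Broadcasting on trees near criticality*, arXiv:2005.07801; Y. Gu and Y. Polyanskiy, *Weak recovery threshold for the hypergraph stochastic block model*, arXiv:2303.14689.
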